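\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\AC}{\mathcal A \mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\en}{en}

\begin{document}

\title{Acquaintance time of arbitrary graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The acquaintance time $\AC(G)$, introduced by Benjamini, Shinkar, and Tsur, is known up to a logarithmic factor for connected random graphs and for several other families. In this paper, we determine it up to a polylogarithmic factor for \emph{every} connected graph, by showing that two kinds of vertex bottleneck are the only obstacles to fast acquaintance. The proof yields a randomized polynomial-time algorithm with polylogarithmic approximation ratio. On the other hand, we show that for every $t$ it is NP-hard to distinguish $\AC(G) \le 1$ from $\AC(G) \ge t$, which confirms a conjecture of Benjamini, Shinkar, and Tsur. The characterization and the algorithm extend to the $k$-acquaintance time of all connected hypergraphs.
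\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a connected graph on $n \ge 2$ vertices, with one \emph{agent} standing on each vertex. Two agents become \emph{acquainted}, once and for all, when they stand on adjacent vertices. A \emph{round} consists of picking a matching of $G$ and exchanging the two agents on each of its edges. A \emph{strategy} is a sequence of rounds after which any two agents are acquainted, and the \emph{acquaintance time} $\AC(G)$ is the least number of rounds in a strategy. This parameter is due to Benjamini, Shinkar, and Tsur~\cite{bst}. It is a relative of routing via matchings~\cite{ACG}, and it also arises in the design of swap networks for quantum computers~\cite{OHRW}.

Only $|E|$ pairs of agents are adjacent at any one time, so
\begin{equation}\label{eq:trivial}
\AC(G) \ge \frac{\binom n2}{|E|} - 1.
\end{equation}
It was conjectured in~\cite{bst} that, for the binomial random graph $G(n,p)$, this bound is correct up to a polylogarithmic factor. Kinnersley, Mitsche, and Pra\l{}at~\cite{KMP} obtained the upper bound $O(\log n/p)$ above the threshold for Hamiltonicity. Dudek and Pra\l{}at~\cite{DP} extended it down to the moment at which the random graph process becomes connected, and they also treated random hypergraphs. Random geometric graphs were studied by M\"uller and Pra\l{}at~\cite{MP}.

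Much less is known about general graphs. Angel and Shinkar~\cite{AS} proved that $\AC(G)=O(n^{3/2})$, which is best possible in the worst case~\cite{bst}. For a given graph, however, both this bound and~(\ref{eq:trivial}) may be off by a power of $n$. For instance, two cliques of order $n/2$ joined by one edge have acquaintance time $n-2$~\cite{AS}.

\bigskip

In this paper, we find the acquaintance time of every graph with the precision that the conjecture demanded for random graphs. Two definitions are needed. For $A \subseteq V$, let $\partial A$ be the set of vertices outside $A$ that have a neighbour in $A$. The \emph{vertex expansion} of $G$ is
$$
h(G) = \min \left\{ \frac{|\partial A|}{|A|} : 1 \le |A| \le \frac n2 \right\}.
$$
Call $S \subseteq V$ a \emph{separator} if every component of $G-S$ has at most $n/2$ vertices. (In particular, $V$ is a separator.) For $v \in S$, let $m_S(v)$ be the largest order of a component of $G-S$ that contains a neighbour of $v$, or $0$ if there is no such component. Put
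$$
\beta(G) = \min_S \sum_{v \in S} \big( \deg(v) + m_S(v) \big)
\qquad \text{and} \qquad
\Lambda(G) = \max \left\{ \frac{1}{h(G)}, \frac{\binom n2}{\beta(G)} \right\},
$$
where the minimum is over all separators. Informally, $1/h(G)$ is the time needed to get the agents out of the worst set, and $\beta(G)$ limits the rate at which new acquaintances can be made: an agent passing through $v \in S$ meets $\deg(v)$ agents there, and finds at most $m_S(v)$ agents in the component she enters.

\begin{theorem}\label{thm:main1}
There is an absolute constant $C$ such that, for every connected graph $G$ on $n \ge 2$ vertices,
$$
\frac{\Lambda(G)}{2} - 1 \le \AC(G) \le C \, \Lambda(G) \log^9 n.
$$
Moreover, a strategy with at most $C \Lambda(G) \log^9 n$ rounds can be found by a randomized algorithm in expected polynomial time.
\end{theorem}

The lower bound is a simple refinement of the bottleneck arguments in~\cite{bst}. The point of the theorem is that there are essentially no other obstacles. Some power of $\log n$ is necessary, since $\Lambda(K_{n,n})=O(1)$ whereas $\AC(K_{n,n}) = \log_2 n$ when $n$ is a power of two~\cite{bst}. Here are two consequences.

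\begin{corollary}\label{cor:main}
Let $G=(V,E)$ be a connected graph on $n \ge 2$ vertices.
\begin{enumerate}[(i)]
\item We have $\AC(G) = O\big( n^2 \log^9 n / (h(G) |E|) \big)$.
\item If $G$ is $\kappa$-connected, then $\AC(G) = O( n^{3/2} \log^9 n / \kappa )$.
\end{enumerate}
\end{corollary}

By part~(i), the behaviour conjectured in~\cite{bst} for random graphs requires no randomness. The bound~(\ref{eq:trivial}) is correct up to a polylogarithmic factor for every graph with $h(G) \ge \log^{-O(1)} n$, whatever its degree sequence.

\bigskip

Theorem~\ref{thm:main1} gives an $O(\log^9 n)$-approximation algorithm for the acquaintance time. As far as we know, a polylogarithmic ratio was not previously available for general graphs; for graphs with $\AC(G)=1$, an algorithm from~\cite{bst} finds a strategy with $O(\log n)$ rounds. In the other direction, Benjamini, Shinkar, and Tsur showed that it is NP-hard to distinguish $\AC(G) \le t$ from $\AC(G) \ge 2t$, and conjectured that approximation within any constant factor is NP-hard. We prove this conjecture. We also show that, under a standard complexity assumption, the ratio of our algorithm is optimal apart from the exponent of the logarithm.

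\begin{theorem}\label{thm:main2}
\leavevmode
\begin{enumerate}[(i)]
\item For every fixed $t \ge 2$, it is NP-hard to distinguish graphs with $\AC(G) \le 1$ from graphs with $\AC(G) \ge t$.
\item There is a constant $c>0$ with the following property. If a randomized polynomial-time algorithm finds a strategy with at most $\log^c n$ rounds for every $n$-vertex graph with $\AC(G) \le 1$, then every problem in NP has a randomized quasi-polynomial-time algorithm.
\end{enumerate}
\end{theorem}

\bigskip

Finally, we turn to the hypergraph process of Dudek and Pra\l{}at~\cite{DP}. Let $2 \le k \le r$ and let $H$ be an $r$-uniform hypergraph on $n$ vertices. Its \emph{underlying graph} $G$ joins two vertices whenever some edge of $H$ contains both, and $H$ is \emph{connected} if $G$ is. The agents move on $G$ as before, and a set of $k$ agents becomes acquainted when it stands inside one edge of $H$. The \emph{$k$-acquaintance time} $\AC_r^k(H)$ is the least number of rounds in which all $k$-sets of agents can become acquainted. In~\cite{DP}, it was determined up to a factor of $\log n$ for random hypergraphs.

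Let $\KK$ be the family of $k$-sets of vertices that are contained in an edge of $H$, and let $\deg_k(v)$ be the number of members of $\KK$ that contain $v$. With $S$ ranging over the separators of $G$, put
$$
\beta_k(H) = \min_S \sum_{v \in S} \big( \deg_k(v) + m_S(v)^{k-1} \big)
\quad \text{and} \quad
\Lambda_k(H) = \max \left\{ \frac{1}{h(G)}, \frac{\binom nk}{\beta_k(H)} \right\}.
$$

\begin{theorem}\label{thm:main3}
For every $k \ge 2$ there is a constant $C_k$ such that, for every $r \ge k$ and every connected $r$-uniform hypergraph $H$ on $n \ge r$ vertices,
$$
\frac{\Lambda_k(H)}{2} - 1 \le \AC_r^k(H) \le C_k \, \Lambda_k(H) \log^9 n.
$$
For fixed $k$, a strategy meeting the upper bound can be found by a randomized algorithm in expected polynomial time.
\end{theorem}

Theorem~\ref{thm:main1} is the case $k=r=2$, and so we prove the two results together.

\bigskip

The strategies in~\cite{KMP,DP} cut one long path into pieces and move the agents within the pieces. We also move agents only within vertex-disjoint paths, but we choose new paths in every phase. For each $k$-set $X$ of vertices we keep an upper bound $f(X)$ on the probability that the agents on $X$ are not yet acquainted, and we look for paths on which a random shuffle decreases $\sum_X f(X)^2$ quickly. (The use of flow computations to drive down a quadratic potential is inspired by the cut-matching game of Khandekar, Rao, and Vazirani~\cite{KRV}.) If there were no such paths, then Menger's theorem would provide small vertex cuts at all scales, and these would contradict the definition of $h$ or of $\beta$.

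Section~\ref{sec:paths} contains the lemma that produces the paths. Theorem~\ref{thm:main3} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:main2} in Section~\ref{sec:hardness}, which can be read independently. Some open questions are collected in Section~\ref{sec:remarks}. Logarithms are natural unless a base is shown, and $[n]=\{1,\ldots,n\}$. Paths and components are identified with their vertex sets when convenient.

\section{Existence of disjoint paths}\label{sec:paths}

In this section, $G=(V,E)$ is a connected graph on $n \ge 2$ vertices and $d$ is a pseudometric on $V$. It need not be related to the graph distance. We will use the following standard result on random partitions.

\begin{lemma}[\cite{Bartal,CKR}]\label{lem:padded}
There is an absolute constant $C_0$ such that, for every $\Delta>0$, one can sample in polynomial time a random partition of $V$ with the following properties. Every part has $d$-diameter at most $\Delta$. Moreover, each $v \in V$ is \emph{padded} with probability at least $3/4$, where padded means that the part of $v$ contains all $u$ with $d(u,v) \le \Delta/(C_0 \log n)$.
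\end{lemma}

We say that a weight function $w : V \to [0,\infty)$ \emph{controls} $d$ if
$$
d(a,b)^2 \le \max_{v \in P} w(v) \qquad \text{for every path $P$ in $G$ with ends $a$ and $b$.}
$$
The \emph{energy} of a path $I$, and of a family $\II$ of paths, are given by
$$
\en_d(I) = \frac{1}{|I|} \sum_{\{a,b\} \subseteq I} d(a,b)^2
\qquad \text{and} \qquad
\en_d(\II) = \sum_{I \in \II} \en_d(I).
$$
The same definitions apply to any symmetric function on $V \times V$ in place of $d$. The next lemma says that either $d$ is controlled by small weights, or some family of disjoint paths has large energy compared with the length of its paths.

\begin{lemma}\label{lem:paths}
Suppose that $d$ is not identically zero. Then there are a weight function $w$ that controls $d$, an integer $\lambda \ge 2$, and a family $\II$ of vertex-disjoint paths in $G$, each with at most $\lambda$ vertices, such that
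$$
\sum_{v \in V} w(v) = O\left( \frac{\en_d(\II)}{\lambda} \log^6 n \right).
$$
They can be found in expected polynomial time.
\end{lemma}

\begin{proof}
Let $J = \lceil \log_2 n \rceil$, let $\Delta_0$ be the largest value of $d$, and let $\Delta_j = 2^{-j} \Delta_0$. We first find disjoint paths of unrestricted length, and then we shorten them.

Fix $j \in [J]$. Sample a partition from Lemma~\ref{lem:padded} with $\Delta = \Delta_j$, and colour its parts red or blue independently and uniformly at random. Let $A$ and $B$ be the sets of padded vertices in red and blue parts, respectively. Then
\begin{equation}\label{eq:far}
d(a,b) \ge \frac{\Delta_j}{C_0 \log n} \qquad \text{for all } a \in A,\ b \in B.
\end{equation}
If $d(a,b) > \Delta_j$, then $a$ and $b$ lie in different parts, and so with probability at least $1/4$ one of them is in $A$ and the other is in $B$. Take $\lceil 10 \log n \rceil$ independent samples $(A,B)$. By the union bound, with probability at least $1/2$ every pair with $d(a,b) > \Delta_j$ is split in this way by some sample. We repeat the experiment until this happens. For each sample, Menger's theorem gives a family of vertex-disjoint $A$--$B$ paths and a set of vertices, of the same size, that meets every $A$--$B$ path. Both are found by a maximum flow computation. Let $S_j$ be the union of these sets. Then $S_j$ meets every path whose ends $a,b$ satisfy $d(a,b) > \Delta_j$.

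Define the \emph{value} of a family of paths as the sum, over its paths, of $d(a,b)^2$, where $a,b$ are the ends of the path. Consider all the families obtained above, for all $j$, together with the family consisting of a single path whose ends satisfy $d(a,b)=\Delta_0$. Let $\PP$ be the one of largest value, and let $D$ be its value. Then $D \ge \Delta_0^2$ and, by~(\ref{eq:far}), $|S_j| = O(D \log^3 n / \Delta_j^2)$. Put
$$
w(v) = \Delta_J^2 + \sum_{j \,:\, v \in S_j} \Delta_{j-1}^2.
$$
For a path with ends $a,b$, either $d(a,b) \le \Delta_J$, or $\Delta_j < d(a,b) \le \Delta_{j-1}$ for some $j \in [J]$ and the path meets $S_j$. Hence $w$ controls $d$. Since $n \Delta_J^2 \le \Delta_0^2 \le D$, we have
\begin{equation}\label{eq:weight}
\sum_{v \in V} w(v) = O(D \log^4 n).
\end{equation}

Now take a path in $\PP$, with ends $a,b$ and with $m \ge 2$ vertices, and let $s = \lceil \log_2 m \rceil \le J$. For $0 \le j \le s$, let $I_j$ and $I'_j$ consist of its first and last $\min\{2^j,m\}$ vertices, respectively. Choose $z_j \in I_j$ for $j \le s$ and $z'_j \in I'_j$ for $j<s$, independently and uniformly at random, and set $z'_s=z_s$. For $j \in [s]$ we have $I_{j-1} \subseteq I_j$ and $|I_{j-1}| = 2^{j-1}$, so
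$$
\E \, d(z_{j-1},z_j)^2 \le \frac{2}{2^{j-1} |I_j|} \sum_{\{x,y\} \subseteq I_j} d(x,y)^2 = \frac{4 \en_d(I_j)}{2^j},
$$
and similarly for $I'_j$. The sequence $z_0, \ldots, z_s, z'_{s-1}, \ldots, z'_0$ leads from $a$ to $b$ in at most $2J$ steps. By the triangle inequality and the Cauchy--Schwarz inequality,
$$
d(a,b)^2 \le 8J \sum_{j=1}^{s} \frac{\en_d(I_j) + \en_d(I'_j)}{2^j}.
$$
For $j \in [J]$, let $\II_j$ be the family of the segments $I_j$ of those paths in $\PP$ for which $s \ge j$, and define $\II'_j$ likewise. Each of these two families consists of vertex-disjoint paths with at most $2^j$ vertices. Summing the last inequality over $\PP$, we find $j \in [J]$ and $\II \in \{\II_j, \II'_j\}$ with $D \le 16 J^2 \en_d(\II)/2^j$. Together with~(\ref{eq:weight}), this proves the lemma with $\lambda=2^j$.
\end{proof}

\section{Graphs and hypergraphs}\label{sec:main}

Fix $k$ and a hypergraph $H$ as in Theorem~\ref{thm:main3}, with vertex set $V$ and underlying graph $G$. We write $h=h(G)$, $\beta=\beta_k(H)$, and $\Lambda=\Lambda_k(H)$. Implied constants may depend on $k$ only. Note that $\KK$ is non-empty and that its members are cliques of $G$. Note also that $h \le 2$, as is seen by taking $|A| = \lfloor n/2 \rfloor$. We begin with the lower bound.

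\begin{lemma}\label{lem:lower}
If $t = \AC_r^k(H)$, then $t+1 \ge 1/h$ and $t+1 \ge \binom nk/(2\beta)$.
\end{lemma}

\begin{proof}
Fix a strategy with $t$ rounds. Suppose that $(t+1)|\partial A| < |A| \le n/2$ for some set $A$. Then fewer than $|A|$ agents ever stand on $\partial A$. Hence some agent starting in $A$, and some agent starting outside $A$, never do so. The first one stays in $A$ and the second one stays outside $A \cup \partial A$. They are never adjacent, which is a contradiction.

For the second inequality, let $S$ be a separator attaining $\beta$. Mark a $k$-set of agents as soon as it stands inside one component of $G-S$, or on a member of $\KK$ that meets $S$. Every acquainted set is marked. At each of the $t+1$ times, at most $\sum_{v \in S} \deg_k(v)$ sets are marked for the second reason. Since the components have at most $n/2$ vertices, at most half of all $k$-sets are initially marked for the first reason. A set that is newly marked for the first reason after some round contains an agent who has just entered the component from some $v \in S$, and for each $v$ there are at most $m_S(v)^{k-1}$ such sets. Thus $\binom nk \le \frac12 \binom nk + (t+1)\beta$.
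\end{proof}

Vertex expansion will enter the upper bound through the following observation.

\begin{lemma}\label{lem:group}
Let $S \subseteq V$, and let $U$ be a union of components of $G-S$, each with at most $n/2$ vertices. Then $|U| \le 3 |\partial U| / h$.
\end{lemma}

\begin{proof}
Start with the components as groups and, while there are at least four groups, merge the two smallest. Every group $A$ keeps the properties $|A| \le n/2$ and $\partial A \subseteq \partial U$. In the end there are at most three groups, each of size at most $|\partial U|/h$.
\end{proof}

Let $f$ be a real function on the $k$-subsets of $V$, and let $\|f\|^2 = \sum_X f(X)^2$. For $B \subseteq V$ with $|B| \ge k$, let $f_B$ be the average of $f$ over the $k$-subsets of $B$. For a permutation $\pi$ of $V$, let $f^\pi(X) = f(\pi(X))$. We measure how different two vertices look to $f$ by a function $\rho \ge 0$. Set $\rho(a,a)=0$ and, for $a \neq b$,
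$$
\rho(a,b)^2 = \frac12 \big\| f - f^{(a\,b)} \big\|^2 = \sum_Y \big( f(Y \cup \{a\}) - f(Y \cup \{b\}) \big)^2,
$$
where $(a\,b)$ is the transposition of $a$ and $b$, and $Y$ ranges over the $(k-1)$-subsets of $V \setminus \{a,b\}$. We interpret $(a\,a)$ as the identity.

Our first goal is to bound $\|f\|^2$ in terms of any weight function that controls $\rho$, provided that $f$ vanishes on $\KK$. The following lemma lets us compare averages of $f$. Sums over $a,b \in B$ are over ordered pairs.

\begin{lemma}\label{lem:resample}
Let $B \subseteq V$, and let $X$ be a random $k$-subset of $B$ that takes each value with probability at most $q$. Then
$$
\E \big( f(X) - f_B \big)^2 \le \frac{k^2 q}{|B|} \sum_{a,b \in B} \rho(a,b)^2.
$$
\end{lemma}

\begin{proof}
Order $X$ uniformly at random. This gives a $k$-tuple that takes each value with probability at most $q/k!$. We modify it in $k$ steps. In step $i$, let $a$ be the $i$-th entry, choose $b$ uniformly among the elements of $B$ other than the first $i-1$ entries, and apply $(a\,b)$ to all entries. The transition matrix of this step is symmetric, so the bound $q/k!$ remains valid throughout. The final tuple consists of the successive choices of $b$. Hence its underlying set $Z$ is a uniformly random $k$-subset of $B$, independent of $X$.

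A step changes the underlying set only if $b$ is not an entry, and then it replaces $Y \cup \{a\}$ by $Y \cup \{b\}$ for some $(k-1)$-set $Y$. For given $Y,a,b$, this has probability at most
$$
(k-1)! \cdot \frac{q}{k!} \cdot \frac{1}{|B|-k+1} \le \frac{q}{|B|}.
$$
So the expected square of the change of $f$ in one step is at most $(q/|B|) \sum_{a,b \in B} \rho(a,b)^2$. By the Cauchy--Schwarz inequality, $\E (f(X)-f(Z))^2$ is at most $k^2$ times this quantity. Finally, $\E(f(X)-f_B)^2 \le \E(f(X)-f(Z))^2$ by independence.
\end{proof}

In the next two lemmas, $w$ is a weight function that controls $\rho$, and $W = \sum_v w(v)$ is assumed to be positive. For $\delta \ge 0$, let $G_\delta$ be the subgraph of $G$ induced by $\{v : w(v) \le \delta\}$. Thus
\begin{equation}\label{eq:control}
\rho(a,b)^2 \le \delta \qquad \text{whenever $a$ and $b$ lie in the same component of $G_\delta$.}
\end{equation}

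\begin{lemma}\label{lem:variance}
We have $\|f - f_V\|^2 \le 10 k^2 W/h$.
\end{lemma}

\begin{proof}
Let $n_\delta$ be the number of vertices of weight greater than $\delta$, so that $\int_0^\infty n_\delta \, \mathrm{d}\delta = W$. At most one component of $G_\delta$ has more than $n/2$ vertices. By Lemma~\ref{lem:group}, the number of vertices of $G$ that do not lie in such a component is at most $(1+3/h) n_\delta \le 5 n_\delta/h$. By~(\ref{eq:control}), at most $10 n \, n_\delta/h$ ordered pairs satisfy $\rho(a,b)^2 > \delta$. Integration over $\delta$ gives $\sum_{a,b \in V} \rho(a,b)^2 \le 10 n W/h$. It remains to apply Lemma~\ref{lem:resample} with $B=V$ and $X$ uniform.
\end{proof}

This bounds the variance of $f$. To bound its mean, we use $\beta$ to find a place where $f$ has many zeros, and we enlarge this place by repeated doubling. This is the main step of the proof.

\begin{lemma}\label{lem:key}
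If $f$ vanishes on $\KK$, then there is a set $B \subseteq V$ with $|B| \ge \max\{k,n/4\}$ and
$$
f_B^2 = O\left( \frac{W \log^2 n}{\beta} \right).
$$
\end{lemma}

\begin{proof}
Let $L = \beta/((k+2)W)$. A \emph{cluster} is a component of $G_\delta$ for some $\delta \ge 0$. If two clusters intersect or are joined by an edge, then one contains the other. Call a cluster $A$ \emph{sealed} if
$$
|A| \le n/2 \qquad \text{and} \qquad L \, w(v) \ge |A|^{k-1} \ \text{ for all } v \in \partial A.
$$
Let $S$ be the set of vertices that lie in no sealed cluster. The components of $G-S$ are exactly the maximal sealed clusters. Hence $S$ is a separator, and $m_S(v)^{k-1} \le L w(v)$ for all $v \in S$. By the definition of $\beta$,
$$
\sum_{v \in S} \deg_k(v) \ge \beta - LW = (k+1) L W,
$$
and so more than $LW$ members of $\KK$ meet $S$. Assign each of them to one of its vertices of largest weight. Some vertex $u$ then receives a family $\FF$ with $|\FF| > L w(u)$.

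Let $B_0$ be the component of $G_{w(u)}$ that contains $u$. Every member of $\FF$ is a clique of $G_{w(u)}$ containing $u$, and so it is a subset of $B_0$. Consequently,
\begin{equation}\label{eq:start}
|B_0| \ge k \qquad \text{and} \qquad |B_0|^{k-1} \ge |\FF| > L w(u).
\end{equation}
Moreover, $B_0$ meets $S$, so \emph{no cluster containing $B_0$ is sealed}.

Let us show that $f_{B_0}$ is small. Choose $X \in \FF$ and $b \in B_0$ independently and uniformly at random, and let $X'$ be the image of $X$ under $(u\,b)$. Since $f(X)=0$, the definition of $\rho$ and~(\ref{eq:control}) give
$$
\E f(X')^2 \le \max_{b \in B_0} \frac{\rho(u,b)^2}{|\FF|} \le \frac{w(u)}{|\FF|} \le \frac 1L.
$$
We have $b \in X' \subseteq B_0$, and the pair $(X',b)$ determines $X$. So $X'$ takes each value with probability at most $k/(|B_0||\FF|)$. By Lemma~\ref{lem:resample} and~(\ref{eq:control}),
$$
\E \big( f(X') - f_{B_0} \big)^2 \le \frac{k^3 w(u)}{|\FF|} \le \frac{k^3}{L}.
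$$
The last two estimates imply that $|f_{B_0}| = O(L^{-1/2})$.

Next, we construct sets $B_0 \subset B_1 \subset \cdots$ such that $|B_i| = 2^i |B_0|$ and $B_i$ lies inside one component of $G_{\delta_i}$, where $\delta_i = (2^i|B_0|)^{k-1}/L$. For $i=0$, this holds by~(\ref{eq:start}). Suppose that $B_i$ has been constructed and that $m = |B_i| \le n/4$. Let $A$ be the component of $G_{\delta_{i+1}}$ that contains $B_i$. Every $v \in \partial A$ satisfies $L w(v) > L \delta_{i+1} = (2m)^{k-1}$. Since $A$ is not sealed and $2m \le n/2$, we must have $|A| > 2m$. We may therefore choose $B_{i+1}$ of size $2m$ with $B_i \subset B_{i+1} \subseteq A$. Apply Lemma~\ref{lem:resample} to the set $B_{i+1}$ and a uniformly random $k$-subset of $B_i$, with $q = 1/\binom mk \le (k/m)^k$. By Jensen's inequality and~(\ref{eq:control}),
$$
\big( f_{B_i} - f_{B_{i+1}} \big)^2 \le k^2 \left( \frac km \right)^k \cdot 2m \cdot \delta_{i+1} = \frac{k^2 (2k)^k}{L}.
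$$
After at most $\log_2 n$ steps (possibly none) we reach a set $B$ with $|B| > n/4$. It satisfies $|f_B| = O(L^{-1/2} \log n)$, as required.
\end{proof}

Let us combine the last two lemmas. For the set $B$ just found, we have
$$
(f_B - f_V)^2 \le \frac{\|f-f_V\|^2}{\binom{|B|}{k}} = O\left( \frac{\|f-f_V\|^2}{n^k} \right).
$$
Hence, if $f$ vanishes on $\KK$, then
\begin{equation}\label{eq:poincare}
\|f\|^2 = \binom nk f_V^2 + \|f-f_V\|^2 = O\left( \binom nk \frac{W \log^2 n}{\beta} + \frac Wh \right) = O\big( W \Lambda \log^2 n \big).
\end{equation}

\bigskip

It remains to see what a shuffle achieves. For a family $\II$ of vertex-disjoint paths, an \emph{$\II$-shuffle} is a uniformly random element $\pi$ of the group of permutations of $V$ that map the vertex set of each path in $\II$ onto itself and fix all other vertices. Let $Q_{\II} f = \E f^\pi$.

\begin{lemma}\label{lem:shuffle}
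There is a number $R = O(\Lambda \log^8 n)$ with the following property. For every non-zero $f$ that vanishes on $\KK$, there are an integer $\lambda$ with $2 \le \lambda \le R$ and a family $\II$ of vertex-disjoint paths in $G$, each with at most $\lambda$ vertices, such that
$$
\|Q_{\II} f\|^2 \le \left( 1 - \frac{\lambda}{R} \right) \|f\|^2.
$$
\end{lemma}

\begin{proof}
First, we replace $\rho$ by a pseudometric. Let $d(a,b)$ be the minimum of $\sum_{i=1}^m \rho(a_{i-1},a_i)$ over all sequences of vertices $a=a_0, a_1, \ldots, a_m=b$ (not necessarily paths of $G$). For $a \neq b$, a minimizing sequence may be taken without repetitions. Writing $\tau_i = (a_{i-1}\,a_i)$, we then have $(a\,b) = \tau_1 \cdots \tau_{m-1} \tau_m \tau_{m-1} \cdots \tau_1$. Since $\|f - f^{\sigma\tau}\| \le \|f-f^\sigma\| + \|f-f^\tau\|$ for all permutations $\sigma$ and $\tau$, it follows that
$$
d \le \rho \le 2d.
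$$
The function $f$ is not constant, so $d$ is not identically zero. Let $w$, $\lambda$, and $\II$ be given by Lemma~\ref{lem:paths}. Then $4w$ controls $\rho$ and has positive total weight, and~(\ref{eq:poincare}) yields
\begin{equation}\label{eq:energy}
\|f\|^2 = O\left( \frac{\en_\rho(\II)}{\lambda} \, \Lambda \log^8 n \right).
\end{equation}

Let $g = f - Q_{\II} f$. The operator $Q_{\II}$ averages over a group, so it is an orthogonal projection and $\|Q_{\II} f\|^2 = \|f\|^2 - \|g\|^2$. If $a,b$ are distinct vertices of one path $I \in \II$, then $Q_{\II} f$ is invariant under $(a\,b)$, and hence
$$
\rho(a,b)^2 = \sum_Y \big( g(Y \cup \{a\}) - g(Y \cup \{b\}) \big)^2 \le 2 \sum_{X \,:\, |X \cap \{a,b\}| = 1} g(X)^2.
$$
For a given $X$, at most $|X \cap I| \cdot |I|$ pairs $\{a,b\} \subseteq I$ satisfy $|X \cap \{a,b\}|=1$. As the paths are disjoint, we get $\en_\rho(\II) \le 2k \|g\|^2$. By~(\ref{eq:energy}), $\|g\|^2 \ge (\lambda/R) \|f\|^2$, where $R$ is a suitable constant multiple of $\Lambda \log^8 n$. Finally, $\lambda \le R$ because $\|g\| \le \|f\|$.
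\end{proof}

We can now build the strategy.

\begin{proof}[Proof of Theorems~\ref{thm:main1} and~\ref{thm:main3}]
The lower bound follows from Lemma~\ref{lem:lower}. For the upper bound, let $f_0$ be $0$ on $\KK$ and $1$ on all other $k$-sets. As long as $\|f_i\|^2 > n^{-k-2}$, apply Lemma~\ref{lem:shuffle} to $f_i$ to obtain $\lambda_i$ and $\II_i$, and let $f_{i+1}$ be $0$ on $\KK$ and equal to $Q_{\II_i} f_i$ elsewhere. We have $\|f_0\|^2 \le n^k$ and $\|f_{i+1}\|^2 \le e^{-\lambda_i/R} \|f_i\|^2$. Since $2 \le \lambda_i \le R$, the procedure stops at some index $T$, and
$$
\sum_{i<T} \lambda_i \le (2k+2) R \log n + R = O(\Lambda \log^9 n).
$$

With the families $\II_0, \ldots, \II_{T-1}$ fixed, choose independent $\II_i$-shuffles $\pi_i$. In phase $i$, move the agent on each vertex $v$ to $\pi_i(v)$. On a path with $m$ vertices, every permutation can be carried out in at most $m$ rounds, by odd--even transposition sorting (see~\cite{ACG}). The paths in $\II_i$ are disjoint, so phase $i$ takes at most $\lambda_i$ rounds.

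We claim that, after $i$ phases, the agents on a $k$-set $X$ are unacquainted with probability at most $f_i(X)$. This is clear if $i=0$ or $X \in \KK$. Otherwise, these agents stood on $\pi_{i-1}^{-1}(X)$ before the last phase, and $\pi_{i-1}$ is independent of the earlier phases. By induction, the probability is at most $\E f_{i-1}(\pi_{i-1}^{-1}(X)) = f_i(X)$, as claimed. Hence the expected number of unacquainted $k$-sets at the end is at most
$$
\sum_X f_T(X) \le n^{k/2} \|f_T\| \le \frac 1n \le \frac 12,
$$
and with probability at least $1/2$ there are none.

The argument is algorithmic. We have $\Lambda \le n^k$, so $T$ is polynomial in $n$. The function $Q_{\II} f$ is computed by averaging $f$ over the orbits of $k$-sets. The size of each orbit divides $n!$, so the values of $f_i$ are rationals in $[0,1]$ with denominator $(n!)^i$. The families $\II_i$ come from the algorithm of Lemma~\ref{lem:paths}, for which it is enough to know $\rho$ up to a constant factor. Finally, we can check whether the sampled shuffles acquaint all $k$-sets, and sample again if they do not.
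\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Here $k=2$. Let $S$ be a separator attaining $\beta$.

(i) For $j \ge 1$, let $U_j$ be the union of the components of $G-S$ with at least $j$ vertices. Then $\partial U_j = \{v \in S : m_S(v) \ge j\}$. Applying Lemma~\ref{lem:group} to $U_j$ and summing over $j$, we get $\sum_A |A|^2 \le (3/h) \sum_{v \in S} m_S(v)$, where $A$ ranges over the components of $G-S$. Therefore
$$
|E| \le \sum_{v \in S} \deg(v) + \frac12 \sum_A |A|^2 \le \frac{2\beta}{h},
$$
and so $\Lambda \le n^2/(h|E|)$.

(ii) For every non-empty $A$, either $\partial A = V \setminus A$ or $|\partial A| \ge \kappa$. Hence $1/h \le n/\kappa$. If $|S| \ge n/2$, then $\beta \ge \kappa n/2$. Otherwise $G-S$ has at least two components, and each of them has at least $\kappa$ neighbours in $S$. If some component has at least $\sqrt n$ vertices, then $\sum_{v \in S} m_S(v) \ge \kappa \sqrt n$. If not, then there are at least $\sqrt n/2$ components, and $\sum_{v \in S} \deg(v) \ge \kappa \sqrt n/2$. In all cases $\Lambda \le n^{3/2}/\kappa$.
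\end{proof}

\section{Hardness of approximation}\label{sec:hardness}

As in~\cite{bst}, we reduce from graph colouring. Let $\chi(\Gamma)$ and $\alpha(\Gamma)$ denote the chromatic number and the independence number of a graph $\Gamma$. We rely on Zuckerman's derandomization~\cite{Z} of results of Feige and Kilian~\cite{FK} and of Khot~\cite{Khot}. The first part is stated in the gap form that their reduction provides.

\begin{lemma}[\cite{FK,Khot,Z}]\label{lem:colouring}
Let $\Gamma$ denote an input graph on $N$ vertices.
\begin{enumerate}[(i)]
\item For every fixed $0<\eps<1/2$, it is NP-hard to distinguish $\chi(\Gamma) \le N^\eps$ from $\alpha(\Gamma) \le N^\eps$.
\item For some $0<\gamma<1$, approximating $\chi(\Gamma)$ within a factor of $N/2^{(\log N)^{1-\gamma}}$ is NP-hard under quasi-polynomial-time reductions.
\end{enumerate}
\end{lemma}

By the \emph{density} of a subset of a finite set we mean the fraction of the elements that it contains. The next lemma concerns independent sets in tensor powers. Its proof uses a decomposition from the work of Zhu~\cite{Zhu} and T\'oth~\cite{Toth}.

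\begin{lemma}\label{lem:tensor}
Let $\Gamma$ be a graph, let $s \ge 1$, and let $Z \subseteq V(\Gamma)^s$ have density $\zeta$. Suppose that no two elements of $Z$ are adjacent in $\Gamma$ in all $s$ coordinates. Then $\Gamma$ has an independent set of density at least $\zeta/s$, and it can be found from $Z$ in polynomial time.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. Write the elements of $Z$ as $(y,v)$, with $y \in V(\Gamma)^{s-1}$ and $v \in V(\Gamma)$. Call $(y,v) \in Z$ \emph{lonely} if $v$ has no neighbour $v'$ with $(y,v') \in Z$. For fixed $y$, the vertices $v$ for which $(y,v)$ is lonely form an independent set. So, by averaging over $y$, we are done if the lonely elements have density at least $\zeta/s$.

Otherwise, for some $v$, the set $Z_v$ of all $y$ such that $(y,v)$ is in $Z$ and is not lonely has density at least $\zeta (s-1)/s$. Suppose that $y,y' \in Z_v$ are adjacent in all coordinates, and take a neighbour $v'$ of $v$ with $(y,v') \in Z$. Then $(y,v')$ and $(y',v)$ are adjacent in all coordinates, which is impossible. Thus the induction hypothesis applies to $Z_v$.
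\end{proof}

Let us describe the reduction. Let $\Gamma$ be a graph on $N$ vertices, and let $q$ and $\ell$ be positive integers. Let $\Gamma'$ be the disjoint union of $q$ copies of $\Gamma$, and let $M=qN$ be its order. The graph $G = G(\Gamma,q,\ell)$ has $n = 2M^\ell$ vertices, divided into two halves $U$ and $U'$.
\begin{itemize}
\item We have $U = V(\Gamma')^\ell$. Two distinct tuples are adjacent in $G$ \emph{unless} they are adjacent in $\Gamma'$ in some coordinate.
\item The set $U'$ induces a complete multipartite graph with $q^\ell$ parts, each of size $N^\ell$.
\item All edges between $U$ and $U'$ are present.
\end{itemize}

\begin{lemma}\label{lem:complete}
If $\chi(\Gamma) \le q$, then $\AC(G) \le 1$.
\end{lemma}

\begin{proof}
Take a proper colouring of $\Gamma$ by residues modulo $q$, and use its $q$ cyclic shifts on the $q$ copies. This colours $\Gamma'$ properly, and every colour class has exactly $N$ vertices. Grouping the tuples in $U$ by their vectors of colours, we partition $U$ into $q^\ell$ cliques of $G$, each of size $N^\ell$. In one round, exchange the agents on each of these cliques with the agents on a corresponding part of $U'$.

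Two agents that start in different halves are adjacent at the start. Two agents that start in the same half stand in $U$ at one of the two times and in $U'$ at the other. Either they share one of our cliques while in $U$, or they are in different parts while in $U'$. In both cases they become acquainted.
\end{proof}

\begin{lemma}\label{lem:sound}
Let $t \ge 1$ be an integer and let $\theta = \big( q (2M)^{1/\ell} \big)^{-t}$. From a strategy for $G$ with fewer than $t$ rounds one can compute, in time polynomial in $n$ and $t$, an independent set of $\Gamma$ of density at least $\theta^t/t$.
\end{lemma}

\begin{proof}
We may assume that $\theta M > 1$, since otherwise a single vertex will do. The strategy passes through at most $t$ placements of the agents, including the initial one. In each of them, an agent stands in one of $q^\ell+1$ regions, namely $U$ or a part of $U'$. By the pigeonhole principle, there is a set $X$ of at least $M^\ell/(2q^\ell)^t$ agents that at every time all stand in one region. Note that
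\begin{equation}\label{eq:large}
\frac{\log |X| - t \log M}{\ell} \ge \log (\theta M) > 0.
\end{equation}
Let $s \le t$ be the number of times at which this region is $U$. At all other times, no two agents of $X$ are adjacent. Since $|X| \ge 2$ by~(\ref{eq:large}), we have $s \ge 1$. For $x \in X$ and $i \in [s]$, let $x^i = (x^i_1, \ldots, x^i_\ell) \in U$ be the position of $x$ at the $i$-th of these $s$ times.

Choose $x \in X$ uniformly at random, and write $\mathbf H$ for Shannon entropy. Distinct agents have distinct positions, so $\mathbf H(x^i) = \log |X|$ for every $i$. We select indices $j_1, \ldots, j_s \in [\ell]$ one after another, and put $z_i = x^i_{j_i}$. Once $j_1, \ldots, j_{i-1}$ have been selected, subadditivity of entropy gives
$$
\sum_{j=1}^\ell \mathbf H(x^i_j \mid z_1, \ldots, z_{i-1}) \ge \mathbf H(x^i) - \mathbf H(z_1, \ldots, z_{i-1}) \ge \log |X| - t \log M.
$$
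Let $j_i$ be the index of a largest term on the left. By~(\ref{eq:large}) and the chain rule, $\mathbf H(z_1, \ldots, z_s) \ge s \log(\theta M)$. Hence the set $Z \subseteq V(\Gamma')^s$ of values of $(z_1, \ldots, z_s)$ has density at least $\theta^s \ge \theta^t$.

If two elements of $Z$ were adjacent in $\Gamma'$ in all coordinates, then they would come from two distinct agents of $X$ that are non-adjacent in $G$ at each of the $s$ times. These agents would never become acquainted. So Lemma~\ref{lem:tensor} gives an independent set of $\Gamma'$ of density at least $\theta^t/t$. It has at least this density in one of the copies of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
(i) Let $\eps = 1/(8t^2)$, $q = \lfloor N^\eps \rfloor$, and $\ell = 24t^2$. Given $\Gamma$ on $N$ vertices, with $N$ large, we can construct $G = G(\Gamma,q,\ell)$ in polynomial time. If $\chi(\Gamma) \le N^\eps$, then $\AC(G) \le 1$ by Lemma~\ref{lem:complete}. Since $2M \le N^3$, we have $\theta^t \ge N^{-2\eps t^2} = N^{-1/4}$. So if $\AC(G) < t$, then Lemma~\ref{lem:sound} gives $\alpha(\Gamma) \ge N^{3/4}/t > N^\eps$. The claim follows from Lemma~\ref{lem:colouring}(i).

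(ii) Let $\gamma$ be as in Lemma~\ref{lem:colouring}(ii), let $c = \gamma/5$, and suppose that the algorithm in question exists. Its output can be verified, so repetition makes its failure probability negligible. Given $\Gamma$ on $N$ vertices, let
$$
q = \big\lceil 2^{(\log N)^{1-\gamma}} \big\rceil, \qquad \ell = \lceil \log_2 (2M) \rceil, \qquad t = \lfloor \log^c n \rfloor + 1,
$$
where $M=qN$ and $n = 2M^\ell$ as before. Then $\log n = O(\log^2 N)$, and so
$$
\log (t/\theta^t) \le \log t + t^2 \log (2q) = O\big( (\log N)^{1-\gamma/5} \big) = o(\log N).
$$
If $\chi(\Gamma) \le q$, then Lemmas~\ref{lem:complete} and~\ref{lem:sound} allow us to find an independent set of density $N^{-o(1)}$ in quasi-polynomial time. With the same $q$, $\ell$, and $t$, this applies to every induced subgraph of $\Gamma$. By repeatedly removing such sets, we colour $\Gamma$ with $N^{o(1)} \le N/q$ colours.

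For an arbitrary $\Gamma$, run this procedure within the corresponding time bound, and use $N$ colours if it fails. Whether $\chi(\Gamma) \le q$ or $\chi(\Gamma) > q$, with high probability the number of colours used is at most $(N/q) \chi(\Gamma)$. The claim follows from Lemma~\ref{lem:colouring}(ii).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We made no attempt to optimize the power of $\log n$ in Theorem~\ref{thm:main1}. Complete bipartite graphs show that the best exponent is at least $1$, and we know of no graphs that need more. Is it true that $\AC(G) = O(\Lambda(G) \log n)$ for all connected graphs? One may also ask for the best exponent in the approximation ratio. Under the assumption implicit in Theorem~\ref{thm:main2}(ii), it lies between $c$ and $9$.

Since our bounds ignore logarithmic factors, they do not answer the question from~\cite{KMP,DP} about the exact order of the acquaintance time of sparse random graphs. The parameter $\Lambda$ alone cannot give the exact order for random graphs. Indeed, for $n^{-1/2+\eps} \le p \le 1-\eps$ the graph $G(n,p)$ typically has $\Lambda$ of order $1/p$, while its acquaintance time has order $\log n/p$~\cite{KMP}.

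Finally, Section~\ref{sec:main} uses only that $G$ is connected and that $\KK$ is a non-empty family of $k$-cliques of $G$. So Theorem~\ref{thm:main3} also covers non-uniform hypergraphs, as well as networks in which agents may be swapped along all edges but become acquainted only along some of them.

\end{document}
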